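# Sharp error bounds and an adaptive optimal test for symmetry on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastasiou, Ley and Loizidou constructed tests for symmetry on the $d$-torus and bounded their chi-square approximation error by $O(n^{-1/2})$ for smooth test functions. We show that the error is $O(1/n)$, even in Kolmogorov distance and with an estimated centre. For a known centre and $d\ge9$ we determine the Kolmogorov error up to absolute constants. It has order $d/n$ when the information matrix is well conditioned, and a data-driven calibration reduces it to $\sqrt d/n$. For an unknown centre we construct a single test that is locally asymptotically maximin at every regular density. Its level error is $O(1/n)$ when that density is $C^4$.

## 1. Setting and previous results

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, and let $s(x)\in\mathbb R^d$ be the vector of sines of the coordinates of $x$. We observe i.i.d. $\theta_1,\dots,\theta_n$ with density
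$$g(\theta-\mu)\,\bigl(1+\lambda^\top s(\theta-\mu)\bigr),$$
where $g$ is an even density, and we test $\lambda=0$. Probabilities refer to the null hypothesis unless stated otherwise. Put $x_i=\theta_i-\mu$, and write $d_K$ for the Kolmogorov distance.

For known $\mu$, the statistic of [1] is
$$Q_n=\Bigl(\sum_i s(x_i)\Bigr)^{\!\top}\Bigl(\sum_i s(x_i)s(x_i)^\top\Bigr)^{-1}\sum_i s(x_i).$$
This is the self-normalized form of Hotelling's statistic.

For unknown $\mu$, choose a positive even working density $f_0$ and put $\phi=-\nabla\log f_0$. Write $\bar u(m)=n^{-1}\sum_i u(\theta_i-m)$, let $D$ denote the Jacobian, and define
$$K(m)=\overline{Ds}(m)\,\overline{D\phi}(m)^{-1},\qquad \psi_m=s-K(m)\phi,\qquad V(m)=\overline{\psi_m\psi_m^\top}(m),$$
$$Y(m)=\sqrt n\,V(m)^{-1/2}\,\overline{\psi_m}(m),\qquad Q_n^\phi(m)=|Y(m)|^2.$$
Set $Y(m)=0$ if an inverse does not exist. The statistic of [1] is $Q_n^\phi(\hat\mu)$ for an estimator $\hat\mu$.

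Call $(g,\phi)$ *regular* if $E\,D\phi(x_1)$ is invertible and $s-(E\,Ds)(E\,D\phi)^{-1}\phi$ has nonsingular covariance under $g$. This condition is implicit in [1].

**Previous results.**

- Anastasiou, Ley and Loizidou [1] bound $|Eh(\cdot)-Eh(\chi_d^2)|$ by $O(n^{-1/2})$ for both statistics, for $h\in C_b^6$ and fixed $d$. Their unknown-centre test is shown to be optimal when $g=f_0$. The circular case of this optimality result is in [2].
- For Hotelling's statistic in fixed dimension, Liu, Shao, Shi and Xu [3] prove $d_K=O(n^{-1/2})$ under third moments, without symmetry. Edgeworth expansions [4] give $O(1/n)$ for a fixed, sufficiently regular law. They are not uniform in the law or the dimension.
- For i.i.d. symmetric entries, Li, Pan and Zhou [5] bound the error of the $F$ approximation by $C(d_*^{-1/8}+E\delta_*+1/n)$ plus the probability of singularity. Here $d_*=d(n-d)/n$, and $\delta_*$ is defined in Theorem 2(d).
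- For squared norms of unstudentized i.i.d. sums, the rate $1/n$ is due to Bentkus and Götze for $d\ge9$ [6] and to Götze and Zaitsev for $d\ge5$ [7], with dimension-dependent constants. Fang and Koike [8] identify the range $d=o(n)$ at a slower rate.

The recent preprints [9, 10] also treat Gaussian approximation on balls and ellipsoids. I have not been able to compare their full statements with the case $\kappa=0$ of Theorem 1(c), and I claim no priority for that special case.

## 2. Results

Let $\varepsilon\in\{\pm1\}^n$ be uniform, and let $P$ be an orthogonal projection of rank $d\ge1$ in $\mathbb R^n$. Put
$$Q=\varepsilon^\top P\varepsilon,\qquad \beta=\sum_jP_{jj}^2,\qquad \delta=\beta/d\in[d/n,1].$$
Then $EQ=d$ and $\operatorname{Var}Q=2d(1-\delta)$. Let $G_\kappa=(1-\kappa)\chi^2_{d/(1-\kappa)}$ be the gamma variable with mean $d$ and variance $2d(1-\kappa)$.

In Theorems 1 and 2 and their proofs, $c$ and $C$ are positive **absolute** constants. For functions, $\|\cdot\|$ is the supremum norm.

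**Theorem 1.**

(a) If $h\in C^4$ has bounded derivatives of orders 2, 3 and 4, then
$$|Eh(Q)-Eh(\chi_d^2)|\le\beta\,\bigl(\|h''\|+\tfrac83\|h'''\|+2\|h^{(4)}\|\bigr).$$
Equality holds for quadratic $h$.

(b) If $P$ is random, of rank $d$ and independent of $\varepsilon$, then $d_K(Q,\chi_d^2)\ge c\,E\delta$.

(c) If $d\ge9$ and $0\le\kappa\le\delta\le0.9$, then
$$d_K(Q,G_\kappa)\le C\bigl(\delta-\kappa+\delta/\sqrt d\bigr).$$

The term $\delta/\sqrt d$ cannot be improved for any continuous approximating law. To see this, let $P$ average over $d$ blocks of size $k$. Then $\delta=1/k$ and $Q\in k^{-1}\mathbb Z$, so Chebyshev's inequality gives an atom of mass at least $c\delta/\sqrt d$. For $d=1$ this example has an atom of order $\sqrt\delta$, so (c) needs some restriction on $d$.

**Theorem 2 (known centre).** Let $g$ be any even density and $n\ge d$. Let $P$ be the projection onto the column space of the matrix with rows $s(x_i)^\top$. Let $\Gamma=E\,ss^\top$ have least eigenvalue $\lambda_*$, and put $m_4=E(s^\top\Gamma^{-1}s)^2\le d^2/\lambda_*$.

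(a) For $h$ as in Theorem 1(a),
$$|Eh(Q_n)-Eh(\chi_d^2)|\le\frac{4m_4}{n}\bigl(\|h''\|+\tfrac83\|h'''\|+2\|h^{(4)}\|\bigr).$$

(b) For $d\ge9$,
$$c\,\frac dn\le c\,E\delta\le d_K(Q_n,\chi_d^2)\le C\,E\delta\le\frac{4C}{\lambda_*}\,\frac dn .$$
The lower bounds hold for every $d$.

(c) Let $d\ge9$, and condition on the pairs $\{x_i,-x_i\}$, which determine $\delta$. If $\delta\le0.9$, the test that rejects when $Q_n$ exceeds the upper $\alpha$-quantile of $G_\delta$ has conditional level within $C\delta/\sqrt d$ of $\alpha$. Moreover $E\delta/\sqrt d\le4\sqrt d/(\lambda_*n)$.

(d) Put $\delta_*=d_*^{-1}\sum_j(P_{jj}-d/n)^2$. If $9\le d\le n-9$, then
$$d_K\Bigl(Q_n/n,\ \mathrm{Beta}\bigl(\tfrac d2,\tfrac{n-d}2\bigr)\Bigr)\le C\bigl(E\delta_*+\sqrt{d_*}/n\bigr).$$

Thus, for $d\ge9$ and $\lambda_*$ bounded below, the chi-square approximation is valid exactly when $d=o(n)$. This answers, for the null law of $Q_n$, the question on growing dimension in the conclusion of [1]. Parts (c) and (d) remain informative when $d$ is proportional to $n$.

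The bounds in terms of $\delta$ and $\delta_*$ hold, with the same proof, for any independent symmetric vectors that span $\mathbb R^d$ almost surely. In that setting (d) is the $F$ approximation of [5], with $d_*^{-1/8}$ replaced by $\sqrt{d_*}/n\le n^{-1/2}$.

For an unknown centre, $d\ge1$ is fixed. We use the following condition on the estimator.

**(E)** There are odd measurable functions $|\omega_k|\le1$, summable weights $w_k\ge0$ and a constant $C$ such that, with probability $1-O(n^{-2})$,
$$\sqrt n\,|\hat\mu-\mu|\le C+\sum_kw_k\Bigl|n^{-1/2}\sum_i\omega_k(x_i)\Bigr|.$$

The coordinatewise circular mean satisfies (E) when each coordinate of $x_1$ has positive mean cosine. Rounding to a grid of mesh $n^{-1/2}$ preserves (E).

**Theorem 3 (estimated centre).** Let $g$ be even and positive almost everywhere, let $f_0\in C^4$, and let $(g,\phi)$ be regular.

(a) Under (E), $d_K(Q_n^\phi(\hat\mu),\chi_d^2)=O(1/n)$. The bound is uniform over odd maps in a $C^3$-neighbourhood of $\phi$.

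(b) If only $E|\hat\mu-\mu|^2=O(1/n)$, as assumed in [1], then for bounded Lipschitz $h$,
$$Eh(Q_n^\phi(\hat\mu))-Eh(\chi_d^2)=O\bigl(n^{-2/3}\log^{1/3}n\bigr).$$

No smoothness of $g$ is needed. We ask two more derivatives of $f_0$ than [1] does, but $f_0$ is chosen by the user and the standard choices are analytic. The proof with $K\equiv0$ also gives $d_K(Q_n,\chi^2_d)=O(1/n)$ for $d\le8$, with a constant depending on $g$.

Let $\mathcal G$ be the class of positive even $C^1$ densities with a unique maximum at $0$ and nonsingular Fisher information $\operatorname{Cov}(\phi_g,s)$. Here $\phi_g=-\nabla\log g$, and the covariance is that of the joint $2d$-vector. The singular cases are characterized in [11]. Put
$$\psi_g=s-E[s\phi_g^\top]\,E[\phi_g\phi_g^\top]^{-1}\phi_g,\qquad V_g=E\,\psi_g\psi_g^\top .$$

**Theorem 4 (one test, optimal at every density).** The statistic $Q_n^{\rm ad}$ of Section 7 depends on the data only. For every $\mu$ and every $g\in\mathcal G$ it has the following properties.

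(a) $Q_n^{\rm ad}=\bigl|V_g^{-1/2}n^{-1/2}\sum_i\psi_g(x_i)\bigr|^2+o_P(1)$. Under $\lambda=\tau/\sqrt n$ it converges in law to $\chi_d^2(\tau^\top V_g\tau)$. The resulting chi-square test is locally asymptotically maximin at $g$.

(b) If also $g\in C^4$, then $d_K(Q_n^{\rm ad},\chi_d^2)=O(1/n)$.

## 3. A Stein identity and the proof of Theorem 1(a), (b)

Write $U_j=\sum_{k\ne j}P_{jk}\varepsilon_k$ and $Q=A_j+2\varepsilon_jU_j$. Then $(A_j,U_j)$ is independent of $\varepsilon_j$, $EU_j^2\le P_{jj}$ and $EU_j^4\le3P_{jj}^2$. Since $Q-d=\sum_j\varepsilon_jU_j$, averaging over $\varepsilon_j$ gives
$$E\,\varepsilon_jU_jf(Q)=E\,U_j^2\!\int_{-1}^1\! f'(A_j+2uU_j)\,du,\qquad E(Q-d)f(Q)=\sum_jE\,\varepsilon_jU_jf(Q).\tag{1}$$
Expanding $Q=|P\varepsilon|^2$ gives
$$Q=\sum_jU_j^2+2\sum_jP_{jj}\varepsilon_jU_j+\beta .$$
Insert this into $E\,2Qf'(Q)$. Then use (1) and the trapezoid formula
$$H(1)+H(-1)-\int_{-1}^1H=\tfrac12\int_{-1}^1(1-u^2)H''(u)\,du$$
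with $H(u)=f'(A_j+2uU_j)$. The result is the exact identity
$$\begin{aligned}E[2Qf'(Q)+(d-Q)f(Q)]=2\beta\,Ef'(Q)+\sum_j\int_{-1}^1E\bigl[&4P_{jj}U_j^2f''(A_j+2uU_j)\\&+2(1-u^2)U_j^4f'''(A_j+2uU_j)\bigr]du.\end{aligned}\tag{2}$$
The last sum has modulus at most $8\beta(\|f''\|+\|f'''\|)$. The points $A_j+2uU_j$ are nonnegative, since they lie between two values of $Q$.

**Proof of (a).** By Luk's bound (see [12]), the equation $2xf'+(d-x)f=h-Eh(\chi_d^2)$ has a solution on $[0,\infty)$ with $\|f^{(k)}\|\le\|h^{(k+1)}\|/(k+1)$. Substitute it into (2). Equality for quadratic $h$ follows from $\operatorname{Var}Q=2d-2\beta$. ∎

**Proof of (b).** Put $y=\eta(x-d)/\sqrt d$, $f(x)=ye^{-y^2}$ and $h=2xf'+(d-x)f$, where $0<\eta\le1$. Then $Eh(\chi_d^2)=0$, and $h$ has total variation at most $C\sqrt d/\eta$.

We have $(ye^{-y^2})'\ge1-3y^2$ and $\operatorname{Var}(Q\mid P)\le2d$. Also $\|f''\|+\|f'''\|\le C\eta^2/\sqrt d$. So (2) gives
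$$E[h(Q)\mid P]\ge\frac{\beta\eta}{\sqrt d}\,(2-12\eta^2-C\eta)\ge\frac{\beta\eta}{\sqrt d}$$
for a small absolute $\eta$. Take expectations and divide by the total variation of $h$. ∎

## 4. Proof of Theorem 1(c)

We use the symmetrization and multiplicative inequalities of Bentkus and Götze [6], in forms proved below, and Tikhomirov's differential-equation method [13]. The uniformity in $d$ comes from a Lyapunov function for a random walk.

### 4.1 A random-walk estimate

Let $F(y)=\sum_j(1-\cos y_j)$. Let $N(t)$ start at $0$ and have independent coordinates, each jumping by $+1$ and by $-1$ at rate $1/2$. Thus $Ee^{iy\cdot N(t)}=e^{-tF(y)}$.

**Lemma 5.** There is an absolute $r>4$ with the following property. Let $B$ be a real matrix with Hilbert–Schmidt norm $\sigma>0$ and $\|B\|_{\rm op}^2\le\sigma^2/8.7$. Suppose that the moduli of its entries, and the squared norms of its rows and columns, are at most $p$. For $0<\gamma\le c/p$ and $\tau=1/(10(1+\gamma^2p))$,
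$$E\,e^{-F(\gamma BN(\tau))/10}\le C\Bigl(\frac{\gamma^{-1}+\gamma p}{\sigma}\Bigr)^{2r}.$$

*Proof.* Put $v=\gamma^2\sigma^2$, and let $B_k$ be the $k$th column. Then $F(y\pm\gamma B_k)-F(y)=S_k\pm D_k$, where
$$S_k=\sum_j\cos y_j\,(1-\cos\gamma B_{jk}),\qquad D_k=\sum_j\sin y_j\,\sin\gamma B_{jk}.$$
Write $F=F(y)$ and note that $\sum_j\sin^2y_j\le2F$. Hence
$$|S_k|\le\gamma^2p/2,\qquad \sum_kS_k^2\le\gamma^2pv/4,\qquad D_k^2\le2F\gamma^2p .$$
The matrix $(\sin\gamma B_{jk})$ has operator norm at most $\gamma\|B\|_{\rm op}+\gamma^3p^2\sigma/6$. In $\sum_kS_k$, write $\cos y_j=1-(1-\cos y_j)$. For $\gamma p$ small enough these two facts give
$$\sum_kD_k^2\le0.232\,vF,\qquad \sum_kS_k\ge0.495\,v-\gamma^2pF/2 .$$

Let $q=1000$ and $b_1=L(1+\gamma^2p)$, where $L\ge10q$ is a large absolute constant. For $b\ge b_1$, the numbers $z=(S_k\pm D_k)/(b+F)$ satisfy $|z|\le2/\sqrt L$. Therefore
$$(1+z)^{-q}\le1-qz+0.51\,q(q+1)z^2 .$$
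Let $\mathcal L$ be the generator of $\gamma BN(t)$. Put $w=(1+F/b)^{-q}$ and $u=F/(b+F)$. For large $L$ the terms $S_k^2$ contribute at most $0.005\,qv/(b+F)$ to $\mathcal Lw/w$. So
$$\frac{\mathcal Lw}{w}\le\frac{qv}{b}(1-u)\bigl(-0.49+0.12(q+1)u\bigr)+\frac{q\gamma^2p}2\le\frac{\Lambda v}{b}(qu-r)+\frac{q\gamma^2p}2,$$
where $\Lambda=0.49+0.12(q+1)=120.61$ and $r=490/\Lambda>4$.

Now take $b(t)=b_1+\Lambda v(\tau-t)$ and $W=b(t)^{-r}(1+F/b(t))^{-q}$. Then $\partial_tW/W=\Lambda v(r-qu)/b$, so
$$(\partial_t+\mathcal L)W\le\tfrac12q\gamma^2p\,W .$$
Dynkin's formula and Gronwall's inequality give
$$E\bigl(1+F(\gamma BN(\tau))/b_1\bigr)^{-q}\le e^{q/20}\Bigl(\frac{b_1}{\Lambda v\tau}\Bigr)^r\le C\Bigl(\frac{(1+\gamma^2p)^2}{\gamma^2\sigma^2}\Bigr)^r.$$
Finally, $e^{-F/10}\le(1+F/b_1)^{-q}$ because $b_1\ge10q$. ∎

### 4.2 Bounds for characteristic functions

We may assume that $d(0.98-\delta)\ge8.7$. Otherwise $d<109$ and $\delta>0.01$, and the assertion of (c) is trivial.

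Put $p=100\delta$ and $I=\{j:P_{jj}\le p\}$. Then $\sum_{j\notin I}P_{jj}\le d/100$, so
$$\sum_{j,k\in I,\ j\ne k}P_{jk}^2\ge d(0.98-\delta).$$
Averaging over random partitions gives a partition $I=J\sqcup J'$ for which the block $B=P_{J,J'}$ has
$$\sigma^2\ge d(0.98-\delta)/4\ge\max(8.7/4,\ d/50).$$
Since $B$ is also a block of $P-\frac12\mathrm{Id}$, we have $\|B\|_{\rm op}\le\frac12$. So Lemma 5 applies to $B$.

Define
$$\Psi(t)=Ee^{itQ},\qquad \Phi(t)=\sup\bigl\{|Ee^{itQ+\ell\cdot\varepsilon}|:\ \ell\in\mathbb C^n,\ |\mathrm{Re}\,\ell|\le1\bigr\}.$$

**Lemma 6.** There is an absolute $c_1\in(0,1]$ such that, for $0<t\le T:=c_1/\delta$ and all real $t'$,
$$\Phi(t)+|\Psi(t')\Psi(t'+t)|\le C\Bigl(\frac{t^{-1}+t\delta}{\sqrt d}\Bigr)^r.$$

*Proof.* Let $(X_j,e_j)$ be independent pairs, and put $\rho_j(y)=E[e^{iyX_j}\mid e_j]$. Suppose that
$$E|\rho_j(y)|\le e^{-(1-\cos2y)/10}.\tag{3}$$
Let
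$$\Delta=\sup_{\ell\in\mathbb R^n}\bigl|E[e^{itX^\top PX+i\ell\cdot X}\mid e]\bigr|.$$

Given $e$ and the coordinates outside $I$, the phase is the sum of $2tX_J^\top BX_{J'}$, a function of $X_J$ and a function of $X_{J'}$. The Cauchy–Schwarz inequality in $X_{J'}$ gives
$$\Delta^2\le E\Bigl[\prod_{k\in J'}|\rho_k(2t(B^\top\xi)_k)|\Bigm|e\Bigr],$$
where $\xi$ is the difference of two conditionally independent copies of $X_J$. Take $\gamma=8t$ in Lemma 5, and let $N(\tau)$ be independent of the other variables. Using (3) twice and $\tau\le1/10$,
$$E\Delta^2\le Ee^{-\tau F(4tB^\top\xi)}=Ee^{4it\xi^\top BN(\tau)}=E\prod_{j\in J}|\rho_j(4t(BN(\tau))_j)|^2\le Ee^{-F(8tBN(\tau))/10}.$$
By Lemma 5, $E\Delta$ satisfies the asserted bound. We apply this to two choices of $(X,e)$.

*The bound for $\Phi$.* Take $e$ constant, and let $X_j$ be a sign exponentially tilted by $l_j=\mathrm{Re}\,\ell_j$. Then $|\rho_j(y)|^2=1-\sin^2y/\cosh^2l_j$, which implies (3) because $\cosh^21<2.5$. The normalizing factor $\prod_j\cosh l_j$ is at most $e^{1/2}$.

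*The bound for the product.* Let $\varepsilon'$ be an independent copy of $\varepsilon$. Put $X=(\varepsilon+\varepsilon')/2$ and $e=(\varepsilon-\varepsilon')/2$. Then
$$(t'+t)\,\varepsilon^\top P\varepsilon-t'\,\varepsilon'^\top P\varepsilon'=tX^\top PX+2(2t'+t)X^\top Pe+te^\top Pe .$$
So $|\Psi(t')\Psi(t'+t)|\le E\Delta$. Condition (3) holds because
$$E|\rho_j(y)|=(1+|\cos y|)/2\le1-(1-\cos2y)/8.\qquad∎$$

### 4.3 Fourier inversion

Put $a=1-\kappa\in[0.1,1]$. The characteristic function of $G_\kappa$ is $\Psi_0(t)=(1-2iat)^{-d/(2a)}$, and Bernoulli's inequality gives $|\Psi_0(t)|\le(1+adt^2)^{-1}$. In particular, the density of $G_\kappa$ is at most $C/\sqrt d$.

Let $T_0=c_1\delta^{-1/2}\le T$. Since $\int_{T_0}^\infty|\Psi_0|\,dt/t\le C\delta/d$, Esseen's smoothing inequality gives
$$d_K(Q,G_\kappa)\le C\int_0^{T_0}|\Psi-\Psi_0|\frac{dt}t+C\int_{T_0}^T|\Psi|\frac{dt}t+\frac{C\delta}{\sqrt d}.\tag{4}$$

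**High frequencies.** Put $\tilde\Psi=c\,d\,|\Psi|$ with $c$ small. Since $r>4$, Lemma 6 gives
$$\tilde\Psi(t)\le(t\delta)^r\le1\quad(T_0\le t\le T),\qquad \tilde\Psi(t')\tilde\Psi(t'+t)\le(t^{-1}+t\delta)^r\quad(0<t\le T).$$
For $0<u<1$, let $E_u=\{t\in[T_0,T]:\tilde\Psi(t)>u\}$ and $L_u=u^{2/r}/(2\delta)$. The first bound shows that $E_u\subset[L_u,T]$. By the second, two points of $E_u$ are at distance at most $2u^{-2/r}$ or at least $L_u$.

So $E_u$ meets each interval $[kL_u,(k+1)L_u)$ in measure at most $2u^{-2/r}$, and
$$\int_{E_u}\frac{dt}t\le\sum_{1\le k\le T/L_u}\frac{2u^{-2/r}}{kL_u}\le C\delta\,u^{-4/r}\log(2/u).$$
This is integrable over $u\in(0,1)$ because $r>4$. Hence the second integral in (4) is at most $C\delta/d$.

**Low frequencies.** For real $u$,
$$E\,U_j^ke^{it(A_j+2uU_j)}=E\,(1+\varepsilon_j)U_j^ke^{itQ+2it(u-1)U_j},\qquad \varepsilon_j=-ie^{i\pi\varepsilon_j/2}.$$
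For real $\ell$, the entire function $z\mapsto Ee^{zU_j+itQ+i\ell\cdot\varepsilon}$ is bounded by $\Phi(t)$ on $|z|\le P_{jj}^{-1/2}$. Cauchy's estimate therefore gives
$$\bigl|E\,U_j^ke^{it(A_j+2uU_j)}\bigr|\le2\,k!\,P_{jj}^{k/2}\,\Phi(t).\tag{5}$$

With $f(x)=e^{itx}$, define
$$R(t)=E[2aQf'(Q)+(d-Q)f(Q)]=(2at+i)\Psi'(t)+d\,\Psi(t).$$
This equals the left side of (2) minus $2\kappa d\,Ef'(Q)+2\kappa E(Q-d)f'(Q)$. By (1), (2), (5) and $\kappa\le\delta$,
$$|R(t)|\le Cd\,\Phi(t)\bigl[(\delta-\kappa)t+\delta t^2+\delta t^3\bigr].$$
Also $(\Psi/\Psi_0)'=R/((2at+i)\Psi_0)$. Fubini's theorem gives
$$\int_0^{T_0}|\Psi-\Psi_0|\frac{dt}t\le C\int_0^{T_0}\frac{|R(u)|}{1+u}H(u)\,du,\qquad H(u)=\int_u^\infty\Bigl(\frac{1+4a^2u^2}{1+4a^2t^2}\Bigr)^{d/(4a)}\frac{dt}t .$$

For $t\ge u$ we have $1/t\le(4a^2+u^{-2})\,t/(1+4a^2t^2)$. Integrating gives $H(u)\le(4a^2+u^{-2})/(2ad)$, which is at most $C$ for $u\ge d^{-1/2}$. Consequently, for all $u>0$,
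$$H(u)\le C+\log_+\bigl(1/(u\sqrt d)\bigr).$$
For $u\le T_0$, Lemma 6 and $\Phi\le e^{1/2}$ give $\Phi(u)\le C(1+u\sqrt d)^{-4}$. Substituting $y=u\sqrt d$, the first integral in (4) is at most
$$C\int_0^\infty\Bigl[(\delta-\kappa)y+\frac{\delta}{\sqrt d}\,y^2\Bigr]\frac{1+\log_+(1/y)}{(1+y)^4}\,dy\le C\Bigl(\delta-\kappa+\frac\delta{\sqrt d}\Bigr).$$
This proves Theorem 1(c). ∎

## 5. Proof of Theorem 2

We use the classical reduction to random signs [14]. Let $X$ be the matrix with rows $X_i^\top=s(x_i)^\top\Gamma^{-1/2}$. It has rank $d$ almost surely, because $\{x:u^\top s(x)=0\}$ is a null set for $u\neq0$. We have $P=X(X^\top X)^{-1}X^\top$ and $Q_n=\mathbf 1^\top P\mathbf 1$.

Replacing each $x_i$ by $\varepsilon_ix_i$ preserves the law of the sample and the diagonal of $P$. It turns $Q_n$ into $\varepsilon^\top P\varepsilon$.

By the singular value decomposition, $\|P-XX^\top/n\|_{\rm HS}=\|I_d-X^\top X/n\|_{\rm HS}$. The square of the right side has mean $(m_4-d)/n$. Comparing diagonals gives
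$$E\beta\le\frac2{n^2}\sum_iE|X_i|^4+\frac{2m_4}n=\frac{4m_4}n .$$
Also $m_4\le(d/\lambda_*)E|X_1|^2=d^2/\lambda_*$.

Parts (a), (b) and (c) now follow from Theorem 1. Use $\kappa=0$ in (b), where the case $\delta>0.9$ is trivial, and $\kappa=\delta$ in (c).

For (d), replacing $P$ by $\mathrm{Id}-P$ preserves $d_*$ and $\delta_*$, so assume $d\le n/2$. Then $0\le\delta-d/n\le\delta_*$ and $d\le2d_*$. Theorem 1(c) gives
$$d_K(Q_n,G_{d/n})\le C\bigl(E\delta_*+\sqrt{d_*}/n\bigr),$$
the case $\delta>0.9$ again being trivial.

The same bound holds for standard Gaussian rows. For those, $Q_n/n$ and each $P_{jj}$ have exactly the stated beta law, so $E\delta_*=2/(n+2)$. The triangle inequality proves (d). ∎

## 6. Proof of Theorem 3

From now on $\mu=0$, and constants may depend on $d$, $g$, $\phi$ and the estimator. Let $\zeta=(s,\phi)$. Let $\omega$ list the entries of $\zeta$, $D^2\zeta$ and $D(\zeta\zeta^\top)$, all of which are odd functions. Put $Z=n^{-1/2}\sum_i\omega(x_i)$.

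The first lemma shows that estimating the centre changes the statistic only at order $1/n$.

**Lemma 7.** Suppose that $\|\phi\|_{C^3}$, $\|\overline{D\phi}(0)^{-1}\|$ and $\|V(0)^{-1}\|$ are at most $M$, where $M\ge2$. There is $A=A(d)$ such that, for $|m|\le M^{-A}$,
$$|Y(m)-Y(0)|\le M^A\,(|Z|+\sqrt n|m|)^3/n .$$

*Proof.* All implied constants here are bounded by powers of $M$. The matrices $\overline{D\phi}$ and $V$ are Lipschitz near $0$, so their inverses stay bounded for $|m|\le M^{-A}$.

Put $\rho=|Z|/\sqrt n+|m|$. Since $\omega$ is Lipschitz, $\bar\omega(m)=O(\rho)$. The matrices $K(m)$ and $V(m)$ are smooth functions of $\overline{D\zeta}(m)$ and $\overline{\zeta\zeta^\top}(m)$. The derivatives in $m$ of these averages are entries of $-\bar\omega(m)$. Hence $\partial_kK$ and $\partial_kV^{-1/2}$ are $O(\rho)$, and so are $\bar\phi$ and $\bar s-K\bar\phi$.

By the definition of $K$, we have $\overline{Ds}-K\,\overline{D\phi}=0$ identically. Therefore
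$$\partial_k(\bar s-K\bar\phi)=-(\partial_kK)\,\bar\phi=O(\rho^2).$$
It follows that $\partial_kY=O(\sqrt n\rho^2)$. Integrate from $0$ to $m$. ∎

The next lemma absorbs such a perturbation without a logarithmic loss.

**Lemma 8.** Let $a_1,\dots,a_n\in\mathbb R^d$ satisfy $n^{-1}\sum_ja_ja_j^\top=I_d$, $|a_j|\le M$, and
$$n^{-1}\sum_j\sin^2(t\cdot a_j)\ge c_0>0\qquad\text{for }1/M\le|t|\le n^3.\tag{6}$$
Put
$$Y=n^{-1/2}\sum_j\varepsilon_ja_j,\qquad Z_k=n^{-1/2}\sum_j\varepsilon_jz_{jk},\qquad R=1+\sum_kw_k|Z_k|,$$
where $|z_{jk}|\le1$, $w_k\ge0$ and $\sum_kw_k\le M$. Then every random variable $S\ge0$ with $\bigl|S-|Y|\bigr|\le MR^3/n$ satisfies $d_K(S^2,\chi^2_d)\le C(d,M,c_0)/n$.

*Proof.* We may assume $n$ is large. Let $\tilde Y=Y+n^{-2}G$, with $G$ an independent standard normal vector. Outside an event of probability $O(n^{-2})$, we have $\bigl|S-|\tilde Y|\bigr|\le(M+1)R^3/n$.

Fix a unit vector $e$, and let $Z_*=n^{-1/2}\sum_j\varepsilon_jz_j$ with $|z_j|\le1$. The measure $E[e^{e\cdot\tilde Y+Z_*};\tilde Y\in dy]$ has Fourier transform
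$$f(\xi)=\exp\bigl(n^{-4}(e+i\xi)\cdot(e+i\xi)/2\bigr)\prod_j\cosh\frac{(e+i\xi)\cdot a_j+z_j}{\sqrt n}.$$
Since $|\cosh(u+iv)|^2=1+\sinh^2u-\sin^2v$,
$$|f(\xi)|\le C\exp\Bigl(-\tfrac12\sum_j\sin^2(\xi\cdot a_j/\sqrt n)-\tfrac12n^{-4}|\xi|^2\Bigr).$$
This is at most $Ce^{-|\xi|^2/4}$ for $|\xi|\le\sqrt n/M$. By (6) it is at most $Ce^{-c_0n/2}$ for $\sqrt n/M\le|\xi|\le n^{7/2}$. Beyond that range the Gaussian factor has exponentially small integral. Thus $\int|f|\le C$ and $\int_{|\xi|>n^{1/4}}|f|\le C/n$.

If $Z_*=0$ and $|\xi|\le n^{1/4}$, the expansion $\log\cosh u=u^2/2+O(|u|^4)$ gives
$$f(\xi)=\exp\bigl((e+i\xi)\cdot(e+i\xi)/2\bigr)\,\bigl(1+O((1+|\xi|)^4/n)\bigr).$$

Now invert the Fourier transform at $y$, choosing $e=y/|y|$. This has two consequences.

- The density of $\tilde Y$ differs from the standard normal density by at most $Ce^{-|y|}/n$. So $d_K(|\tilde Y|^2,\chi_d^2)\le C/n$.
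- The measures $E[e^{\pm Z_k};\tilde Y\in dy]$ have densities at most $Ce^{-|y|}$.

Since $R^4\le C(1+\sum_kw_k\cosh Z_k)$, we obtain $E\bigl[R^4;\ \bigl||\tilde Y|-x\bigr|\le h\bigr]\le Ch$ for all $x$ and all $h>0$. Splitting according to $2^l\le R<2^{l+1}$ gives
$$\Pr\Bigl(\bigl||\tilde Y|-x\bigr|\le(M+1)R^3/n\Bigr)\le C\sum_{l\ge0}16^{-l}\,8^l/n\le C/n .$$
So the distribution functions of $S$ and $|\tilde Y|$ differ by $O(1/n)$. ∎

**Proof of Theorem 3(a).** Let $\phi_*$ be the given map, and put $K_*=(E\,Ds)(E\,D\phi_*)^{-1}$ and $\psi_*=s-K_*\phi_*$.

*Step 1.* There are $c,\eta>0$ such that
$$E\sin^2(t\cdot\psi(x_1))\ge c\min(1,|t|^2)\quad\text{for all }t,\text{ whenever }\|\psi-\psi_*\|_{C^1}\le\eta.\tag{7}$$

Indeed, for each unit vector $u$, regularity shows that $u\cdot\psi_*$ is not constant. So one of its partial derivatives is bounded away from zero on some cube. By compactness of the sphere, finitely many cubes and one lower bound serve for all $u$ and all $\psi$ near $\psi_*$.

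Take $u=t/|t|$. On the corresponding cube, $t\cdot\psi$ is monotone in one coordinate, with slope of modulus between $c|t|$ and $C|t|$. Hence the part of the cube where $|\sin(t\cdot\psi)|\le\epsilon\min(1,|t|)$ has volume at most $C\epsilon$. For a small fixed $\epsilon$, this part carries less than half of the cube's $g$-mass, which is positive. This proves (7).

*Step 2.* Let $\phi$ be odd and sufficiently close to $\phi_*$ in $C^3$. By Hoeffding's inequality, outside an exponentially small event, the matrices $\overline{D\phi}(0)^{-1}$ and $V(0)^{-1}$ are bounded, $\|K(0)-K_*\|\le1$, and $\|\psi_0-\psi_*\|_{C^1}\le\eta$.

On the set $|t|\le n^4$, $\|K-K_*\|\le1$, the function $\sin^2(t\cdot(s-K\phi))$ is $O(n^4)$-Lipschitz in $(t,K)$. Apply Hoeffding's inequality on a net of polynomial size. Outside an exponentially small event, all these empirical means are then within any prescribed constant of their expectations.

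Together with (7), this gives an event $\Omega$ of probability $1-O(1/n)$ on which the hypotheses of Lemma 7 hold, and those of Lemma 8 hold for $a_j=V(0)^{-1/2}\psi_0(x_j)$. The constants do not depend on $n$ or $\phi$. The event $\Omega$ and the matrices $K(0)$ and $V(0)$ are unchanged when observations change sign.

*Step 3.* Write $x_j=\varepsilon_jx_j^\circ$, where the $x_j^\circ$ are i.i.d. with density $g$ and independent of $\varepsilon$. Form $R$ from the functions in (E) and the suitably rescaled entries of $\omega$. Then $ER^2=O(1)$. By (E), Chebyshev's inequality and Lemma 7,
$$\bigl||Y(\hat\mu)|-|Y(0)|\bigr|\le CR^3/n$$
with probability $1-O(1/n)$.

Let $S=|Y(\hat\mu)|$ when this inequality holds, and $S=|Y(0)|$ otherwise. Given $x^\circ\in\Omega$, oddness shows that $Y(0)$ and $R$ have the form required in Lemma 8. Apply that lemma and average over $x^\circ$. ∎

**Proof of Theorem 3(b).** Part (a) with $\hat\mu=0$ shows that $|Y(0)|^2\le C\log n$ with probability $1-O(1/n)$. After integration by parts, it also gives $Eh(|Y(0)|^2)-Eh(\chi_d^2)=O(n^{-1}\log n)$.

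Put $R_1=|Z|+\sqrt n|\hat\mu|$, so that $ER_1^2=O(1)$. Outside an event of probability $O(1/n)$, Lemma 7 gives
$$\bigl|h(|Y(\hat\mu)|^2)-h(|Y(0)|^2)\bigr|\le C\min\Bigl(1,\frac{R_1^3\sqrt{\log n}}n\Bigr)\le CR_1^2\,\frac{\log^{1/3}n}{n^{2/3}}.$$
Take expectations. ∎

## 7. The adaptive test and the proof of Theorem 4

We estimate the score on a negligible part of the sample, following Bickel [15].

**Construction.** For a sample of size $N\ge3$, let $\hat g_N$ be the kernel density estimate with the product Poisson kernel
$$(2\pi)^{-d}\sum_{\nu\in\mathbb Z^d}(1-1/\log N)^{|\nu|_1}e^{i\nu\cdot x}.$$
Let $\hat\mu_N$ be a measurably chosen minimizer of
$$D_N(m)=\sum_{\nu\in\mathbb Z^d}2^{-|\nu|_1}\Bigl|N^{-1}\sum_j\sin\bigl(\nu\cdot(\theta_j-m)\bigr)\Bigr|$$
over the closed cube of half-side $\pi/3$ centred at a maximizer of $\hat g_N$.

From the first $N=\lceil\sqrt n\rceil$ observations, form
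$$\hat f(x)=\tfrac12\bigl(\hat g_N(\hat\mu_N+x)+\hat g_N(\hat\mu_N-x)\bigr),\qquad \hat\phi=-\nabla\log\hat f .$$
From the other $n-N$ observations, compute $\hat\mu_{n-N}$ and
$$Q_n^{\rm ad}=Q_{n-N}^{\hat\phi}(\hat\mu_{n-N}).$$

**Step 1: the density estimate.** If $g\in C^k$, then for every $\eta>0$,
$$\Pr\bigl(\|\hat g_N-g\|_{C^k}>\eta\bigr)=O(N^{-2}).\tag{8}$$
The bias tends to zero in $C^k$ because the kernel is an approximate identity. Each empirical Fourier coefficient has an error of $L^6$ norm $O(N^{-1/2})$, uniformly in $\nu$. By Minkowski's inequality, $\|\hat g_N-E\hat g_N\|_{C^k}$ has $L^6$ norm $O(N^{-1/2}\log^CN)$. Markov's inequality gives (8).

**Step 2: $\hat\mu_N$ satisfies (E) for every $g\in\mathcal G$.** By (8) and the uniqueness of the maximum, with probability $1-O(N^{-2})$ the search cube contains $0$ and lies in $\mathcal K=[-2\pi/3,2\pi/3]^d$.

Let $c_\nu=E\cos(\nu\cdot x_1)$, let $\hat c_\nu$ be its empirical version, and put
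$$D_\infty(m)=\sum_\nu2^{-|\nu|_1}|c_\nu\sin(\nu\cdot m)|.$$
If $D_\infty(m)=0$, then $2m$ is a period of $g$. Since the maximum of $g$ is unique, this forces $m=0$ when $m\in\mathcal K$. Moreover, the $\nu$ with $c_\nu\ne0$ span $\mathbb R^d$, since otherwise $g$ would be constant along a line through $0$. Hence $D_\infty(m)\ge2c|m|$ on $\mathcal K$ for some $c>0$.

The addition formula for the sine gives
$$D_N(m)\ge D_\infty(m)-|m|\sum_\nu2^{-|\nu|_1}|\nu|\,|\hat c_\nu-c_\nu|-D_N(0).$$
The sum has $L^4$ norm $O(N^{-1/2})$, so it is at most $c$ with probability $1-O(N^{-2})$. Since $D_N(\hat\mu_N)\le D_N(0)$, we get $c|\hat\mu_N|\le2D_N(0)$. This is (E).

The same moment bound for $D_N(0)$ gives $\Pr(|\hat\mu_N|>\eta)=O(N^{-2})$. Consequently (8) also holds with $\hat f$ in place of $\hat g_N$.

**Step 3: proof of (b).** Integration by parts gives $E\,Du=E\,u\phi_g^\top$ for every $C^1$ map $u$. So $(g,\phi_g)$ is regular.

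With probability $1-O(N^{-2})=1-O(1/n)$, the odd map $\hat\phi$ lies in the $C^3$-neighbourhood of $\phi_g$ given by Theorem 3(a). Condition on the first $N$ observations and apply that theorem to the others.

**Step 4: proof of (a).** Now $g$ is only $C^1$. By Step 2, $\hat\phi\to\phi_g$ uniformly, in probability. The Poisson kernel, its reciprocal and its first four derivatives are bounded by powers of $\log n$. So $\|\hat\phi\|_{C^3}\le\log^Cn$ for large $n$.

Condition on the first $N$ observations. Chebyshev's inequality and integration by parts give
$$\overline{D\hat\phi}(0)=\int\hat\phi\,\phi_g^\top g+O_P(n^{-1/2}\log^Cn)=E\,\phi_g\phi_g^\top+o_P(1).$$
Hence $K(0)\to E[s\phi_g^\top]E[\phi_g\phi_g^\top]^{-1}$ and $V(0)\to V_g$ in probability.

The sum $n^{-1/2}\sum_{i>N}(\hat\phi-\phi_g)(x_i)$ has conditional mean zero by oddness, and its conditional variance tends to zero. Since $N=o(n)$,
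$$Y(0)=V_g^{-1/2}n^{-1/2}\sum_{i=1}^n\psi_g(x_i)+o_P(1).$$
Apply Lemma 7 with $M=\log^Cn$, using $|Z|=O_P(\log^Cn)$ and $\hat\mu_{n-N}=O_P(n^{-1/2})$. It gives $Y(\hat\mu_{n-N})-Y(0)=o_P(1)$, which proves the expansion in (a).

By [1, Proposition 2], the model with $g$ known is locally asymptotically normal at $\lambda=0$, with score $(\phi_g,s)$. We have $E\psi_g\phi_g^\top=0$ and $E\psi_gs^\top=V_g$. Contiguity and Le Cam's third lemma give the limit $\chi_d^2(\tau^\top V_g\tau)$, also under local shifts of $\mu$.

The leading term of the expansion is the efficient score statistic of the model with $g$ known, whose test is locally asymptotically maximin [1, Section 4]. By contiguity our test has the same local asymptotic power. It has asymptotic level $\alpha$ throughout $\mathcal G$, so it is locally asymptotically maximin at every $g\in\mathcal G$. ∎

## References

1. A. Anastasiou, C. Ley, S. Loizidou, *Construction of optimal tests for symmetry on the torus and their quantitative error bounds*, arXiv:2510.06055.
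2. J. Ameijeiras-Alonso, C. Ley, A. Pewsey, T. Verdebout, *Optimal tests for circular reflective symmetry about an unknown central direction*, arXiv:1707.09272.
3. S.-H. Liu, Q.-M. Shao, H. Shi, J.-Y. Xu, *Sharp moderate deviations and uniform Berry–Esseen bounds for Hotelling's $T^2$-statistic via Stein's method*, arXiv:2611.08074.
4. Y. Kano, Amer. J. Math. Management Sci. 15 (1995); Y. Fujikoshi, J. Multivariate Anal. 61 (1997).
5. Y. Li, G. Pan, W. Zhou, *When is Hotelling's $T^2$ asymptotically $F$-distributed?*, arXiv:2610.12903.
6. V. Bentkus, F. Götze, *Uniform rates of convergence in the CLT for quadratic forms in multidimensional spaces*, Probab. Theory Related Fields 109 (1997), 367–416.
7. F. Götze, A. Yu. Zaitsev, *Explicit rates of approximation in the CLT for quadratic forms*, Ann. Probab. 42 (2014), 354–397.
8. X. Fang, Y. Koike, *Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls*, arXiv:2009.00339.
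9. A. Naumov, S. Samsonov, V. Spokoiny, V. Ulyanov, *Effective-dimension bounds in the central limit theorem for centered Euclidean balls*, arXiv:2610.12722.
10. M. Zhilova, *Sharp Berry–Esseen inequalities over ellipsoids*, arXiv:2612.00195.
11. E. Schutte, S. Loizidou, V. Laheurte, *On the singularity of the Fisher Information matrix in the sine-skewed family on the $d$-dimensional torus*, arXiv:2603.04369.
12. R. Gaunt, A. Pickett, G. Reinert, *Chi-square approximation by Stein's method with application to Pearson's statistic*, arXiv:1507.01707. The bound used is from H. M. Luk's 1994 thesis.
13. A. N. Tikhomirov, *On the convergence rate in the central limit theorem for weakly dependent random variables*, Theory Probab. Appl. 25 (1980).
14. M. Eaton, B. Efron, *Hotelling's $T^2$ test under symmetry conditions*, J. Amer. Statist. Assoc. 65 (1970); see also I. Pinelis, arXiv:math/0701806.
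15. P. J. Bickel, *On adaptive estimation*, Ann. Statist. 10 (1982), 647–671.
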